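\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dchi}{\delta_{\chi}}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Out}{\operatorname{Out}}

\title{The Chromatic Profile of the Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1973, Erd\H{o}s and Simonovits asked what minimum degree forces an $n$-vertex graph with a given forbidden subgraph to be $k$-colorable. For the pentagon $C_5$, Thomassen showed that minimum degree $6n/k$ suffices, while the known constructions had minimum degree only $O(n/k^2)$. In this paper we solve the problem for the pentagon asymptotically, showing that the answer is $(1+o(1))n/k$ as $k\to\infty$. The same holds when triangles are forbidden as well. We also prove that the homomorphism threshold of $C_5$ is at least $\frac18$.
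\end{abstract}

\section{Introduction}

Graphs with a forbidden subgraph can have arbitrarily large chromatic number, but a minimum degree condition often rules this out. The first result of this kind is the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, by which an $n$-vertex triangle-free graph with minimum degree above $2n/5$ is bipartite. Erd\H{o}s and Simonovits \cite{ES73} posed the general problem of finding the degree which forces a given number of colors. Its answer is recorded by the following function.

\begin{definition}
The {\em chromatic profile} $\dchi(\mathcal F,k)$ of a graph-family $\mathcal F$ is the infimum $\gamma$ such that, for all large $n$, every $n$-vertex $\mathcal F$-free graph with minimum degree at least $\gamma n$ is $k$-colorable. If $\mathcal F=\{F\}$, we write $\dchi(F,k)$.
\end{definition}

The limit of $\dchi(F,k)$ as $k\to\infty$ is the chromatic threshold of $F$, which Allen et al.\ \cite{ABGKM} found for every $F$. Much less is known about the profile itself. For the triangle it was determined in a long line of work, completed by Brandt and Thomass\'e \cite{BT}. For the pentagon, Erd\H{o}s and Simonovits asked whether it tends to zero. Thomassen \cite{Thomassen} confirmed this by proving that $\dchi(C_5,k)\le 6/k$.

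The lower bounds on $\dchi(C_5,k)$ known to us have the form $k^{-C}$ and come from graphs of large girth and large chromatic number, see \cite{Ma,YPY}. One raises the degrees in such a graph by attaching a separate complete bipartite graph to each vertex. This cannot give more than $O(k^{-2})$, because a $C_5$-free graph of chromatic number $k$ has $\Omega(k^2)$ vertices. Other work on odd cycles \cite{LS,BFMPS,YPY} keeps the number of colors fixed. For instance, Yan, Peng and Yuan \cite{YPY} proved that $\dchi(C_{2\ell+1},k)=\frac1{2k+2}$ when $\ell$ is large in terms of $k\ge3$. Our main result determines the profile of the pentagon asymptotically.

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\[
\frac{1-o(1)}{k}\le\dchi(\{C_3,C_5\},k)\le\dchi(C_5,k)\le\frac1{k+1}.
\]
\end{theorem}

The upper bound holds for all $k\ge2$ and is a routine sharpening of Thomassen's. The new part of Theorem~\ref{thm:main} is the lower bound. The next theorem gives a lower bound for every $k$, at the cost of a factor of two.

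\begin{theorem}\label{thm:allk}
$\dchi(\{C_3,C_5\},k)\ge\frac1{2k}$ for every $k\ge2$.
\end{theorem}

The chromatic profile is closely related to the {\em homomorphism threshold} $\dhom(F)$. This is the infimum $\gamma$ for which a single $F$-free graph receives a homomorphism from every $n$-vertex $F$-free graph with minimum degree at least $\gamma n$. Since $K_4$ is $C_5$-free, we have $\dhom(C_5)\le\dchi(C_5,4)$. Letzter and Snyder \cite{LS} and Ebsen and Schacht \cite{EbS} proved that $\dhom(C_5)\le\frac15$, and Sankar \cite{Sankar} proved that $\dhom(C_5)>0$. Recently, Wang, Wang and Xu \cite{WWX} improved both bounds, showing in particular that $\dhom(C_5)<\frac15$; see also the survey \cite{HL}. The earlier lower bounds treat all odd cycles at once, and we know of none which gives the following for the pentagon.

\begin{theorem}\label{thm:hom}
$\dhom(C_5)\ge\frac18$.
\end{theorem}

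Our starting point is the work of Gishboliner, Jin and Sudakov \cite{GJS}, who linked minimum degree thresholds for the removal lemma to homomorphisms. Their lower bound for odd cycles, which is due to Fox and Wigderson \cite{FW}, places a hard instance on a tiny set of vertices. It then joins this set to a large bipartite {\em reservoir}, which supplies the minimum degree but lies on no short odd cycle. We use the same scheme, with a graph of large chromatic number as the hard instance. In \cite{GJS} the reservoir is a blow-up of a path, and any two neighborhoods in it of vertices of the hard instance are equal or disjoint. For Theorem~\ref{thm:main} we blow up a regular bipartite graph of large girth instead, and let these neighborhoods overlap like the edges of a sparse random hypergraph.

Several other ingredients have known sources. Combining a topological obstruction with large degrees goes back to Hajnal's example in \cite{ES73}. Colorings in which no short odd walk joins two vertices of the same color were studied in \cite{GyJS,ST}. Vertices which carry a list of the colors allowed in their neighborhood appear in work on local colorings \cite{EFHKRS}, and our treatment of such lists was suggested by Dushnik's argument for suitable permutations \cite{Dushnik}. The proof of Theorem~\ref{thm:hom} uses a homological form of Sankar's homotopy method \cite{Sankar} and, as in \cite{WWX}, a theorem of Ne\v{s}et\v{r}il and Zhu.

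\medskip
Section~\ref{sec:prelim} collects our tools, including the reservoir construction. The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:main}. Theorems~\ref{thm:allk} and~\ref{thm:hom} are proved in Section~\ref{sec:hom}. We end with some remarks and questions.

\section{Preliminaries}\label{sec:prelim}

We write $G\to F$ if $G$ has a homomorphism to $F$. Walks may repeat vertices and edges. A graph is $\{C_3,C_5\}$-free if and only if it has no closed walk of length $5$, so this property is preserved by blow-ups. The first lemma says when a reservoir can be attached safely.

\begin{lemma}\label{lem:reservoir}
Let $\Gamma$ be a $d$-regular bipartite graph on a set $V$, and let $G_0$ be a $\{C_3,C_5\}$-free graph. Suppose that each $x\in V(G_0)$ is assigned a set $e(x)$ of $d$ vertices on one side of $\Gamma$, such that:
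\begin{itemize}
\item[(a)] if a walk of length $3$ in $G_0$ has ends $x,y$, then $e(x)\cap e(y)=\emptyset$;
\item[(b)] if a walk of length $2$ in $G_0$ has ends $x,y$, then $\Gamma$ has no edge between $e(x)$ and $e(y)$;
\item[(c)] if $xy\in E(G_0)$, then no set $e(w)$ or $N_\Gamma(v)$ meets both $e(x)$ and $e(y)$.
\end{itemize}
Then for every $\gamma<d/|V|$ there are arbitrarily large $\{C_3,C_5\}$-free graphs $G\supseteq G_0$ with minimum degree at least $\gamma|V(G)|$.
\end{lemma}

\begin{proof}
Take the disjoint union of $G_0$ and $\Gamma$, and join each $x$ to $e(x)$. Suppose that this graph has a closed walk of length $5$, and let $j$ be the number of its positions which lie in $G_0$. Clearly $j\ne0,5$.

If $j=4$, then (a) fails. If $j=3$, then (b) fails when the two positions in $V$ are consecutive, and (c) fails for a set $e(w)$ when they are not. If $j=2$ and the two positions in $G_0$ are consecutive, then (c) fails for a set $N_\Gamma(v)$. If $j=2$ and they are not consecutive, then the walk is $x,u,y,v,v'$ with $u,v\in e(y)$ and $u,v'\in e(x)$. This puts the adjacent vertices $v,v'$ on the same side of $\Gamma$. Finally, if $j=1$, then $\Gamma$ has a walk of length $3$ with both ends on the same side. So there is no such closed walk.

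Now replace each vertex of $V$ by $t$ twins. The resulting graph has $t|V|+|V(G_0)|$ vertices and minimum degree at least $dt$. Let $t\to\infty$.
\end{proof}

We use two classical facts about spheres, see \cite{Matousek}. The Lyusternik--Shnirelman theorem states that if $D+1$ closed sets cover $S^D$, then one of them contains two antipodal points. Gale's lemma states that one can place $2r+D$ points on $S^D$ so that every open hemisphere contains at least $r$ of them. The following is a variant of B\'ar\'any's proof \cite{Barany} of Kneser's conjecture.

\begin{lemma}\label{lem:borsuk}
Let $r,D\ge1$ and let $V$ be a set of size $2r+D$. There are a finite graph $B$ with $\chi(B)>D$ and sets $P(z)\subseteq V$ of size at least $r$, for $z\in V(B)$, such that $P(z)\cap P(z')=\emptyset$ whenever $z,z'$ are the ends of a walk of length $1$, $3$ or $5$. In particular, $B$ is $\{C_3,C_5\}$-free.
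\end{lemma}

\begin{proof}
Place $V$ on $S^D$ as in Gale's lemma. The $r$-th largest of the numbers $\langle z,v\rangle$, $v\in V$, is a positive continuous function of $z\in S^D$. So it always exceeds $3\xi$, for some $\xi>0$. Put $P(z)=\{v:\langle z,v\rangle>3\xi\}$, and join $z,z'\in S^D$ if $\|z+z'\|<\xi$. The ends of an odd walk of length at most $5$ satisfy $\|z+z'\|<5\xi$, so their sets are disjoint. In any coloring with $D$ colors, the closure of some color class contains two antipodal points, so this class contains an edge. By the de Bruijn--Erd\H{o}s compactness theorem, some finite subgraph is not $D$-colorable either.
\end{proof}

\noindent
We will also need the sparse incomparability theorem in the following form.

\begin{theorem}[\cite{NZ}]\label{thm:NZ}
For every graph $Q$ and every integer $m$ there is a graph $G_0$ of girth larger than $5$ such that $G_0\to Q$, and such that $G_0\to F$ implies $Q\to F$ for every graph $F$ with at most $m$ vertices.
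\end{theorem}

\section{Upper bound}\label{sec:upper}

For completeness, we include the short proof of the upper bound in Theorem~\ref{thm:main}.

\begin{lemma}
$\dchi(C_5,k)\le\frac1{k+1}$ for every $k\ge2$.
\end{lemma}

\begin{proof}
Fix $\gamma>\frac1{k+1}$, and let $G$ be a $C_5$-free graph with $n$ vertices and minimum degree at least $\gamma n$, where $n$ is large. Call two vertices {\em similar} if they have at least $k+1$ common neighbors. Among any $k+1$ vertices some two are similar, as otherwise their neighborhoods cover at least $(k+1)\gamma n-\binom{k+1}2k>n$ vertices. So a maximal set $S$ of pairwise non-similar vertices has size at most $k$. For $s\in S$, let $X_s$ consist of $s$ and the vertices similar to it. These sets cover $V(G)$, so it suffices to show that they are independent.

Suppose that $x,y\in X_s\setminus\{s\}$ are adjacent. Choose $u\in N(x)\cap N(s)$ other than $y$, and $u'\in N(y)\cap N(s)$ other than $x,u$. Then $s,u,x,y,u'$ is a pentagon. Suppose next that $x\in X_s$ is adjacent to $s$. Some two vertices $u,u'\in N(x)\cap N(s)$ are similar, so they have a common neighbor $w\ne s,x$. Then $s,u,w,u',x$ is a pentagon.
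\end{proof}

\section{The chromatic profile: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $0<\eta<\frac1{100}$. We will show that $\dchi(\{C_3,C_5\},k)\ge\frac1{(1+12\eta)k}$ for all large $k$. Asymptotic notation refers to $k\to\infty$, and implied constants may depend on $\eta$. Put
\[
d=\lfloor(\ln k)^{1/10}\rfloor,\qquad \tau=\lceil e^{d^3}\rceil,\qquad s_1=\lceil(\tfrac12+\eta)d\rceil,\qquad\beta=\eta/100.
\]
Erd\H{o}s and Sachs \cite{ESachs} proved that there are $d$-regular graphs of girth larger than $g$ with $d^{O(g)}$ vertices. Taking $g=2d^4$ and passing to the bipartite double cover, we get a $d$-regular bipartite graph of girth larger than $2d^4$ with $k^{o(1)}$ vertices. Let $\Gamma$ be a disjoint union of copies of this graph, whose sides $V_1,V_2$ have size $N$, where
\begin{equation}\label{eq:N}
(\tfrac12+5\eta)kd\le N\le(\tfrac12+6\eta)kd.
\end{equation}
Thus $N\le kd\le2N$ and $\ln N=(1+o(1))d^{10}$. We call the elements of $V=V_1\cup V_2$ {\em points}.

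The goal is to apply Lemma~\ref{lem:reservoir} to $\Gamma$ and a graph $G_0$ with $\chi(G_0)>k$. The sets $e(x)$ will come from a family $\HH$ which has members inside every large set of points. Roughly speaking, a coloring of $G_0$ must then take care of almost all $2N$ points, while each color can take care of only $(1+o(1))d$ of them.

We first choose $\HH$. By a {\em block} we mean a member of $\HH$ or one of the sets $N_\Gamma(v)$, $v\in V$. The {\em incidence graph} joins each block to its $d$ points.

\begin{lemma}\label{lem:H}
There is a family $\HH$ of $d$-sets, each contained in $V_1$ or in $V_2$, such that:
\begin{itemize}
\item[(i)] the incidence graph has girth larger than $4d$;
\item[(ii)] every set of at least $\eta N$ points contains more than $2N\tau^2$ members of $\HH$.
\end{itemize}
\end{lemma}

\begin{proof}
Include each $d$-subset of $V_1$ and of $V_2$ independently with probability $\rho=N\tau^3/\binom Nd$. A set of at least $\eta N$ points has at least $\eta N/2$ points on one side. So the expected number of chosen sets inside it is at least $N\tau^3(\eta/4)^d\ge100N\tau^2$. By the Chernoff bound and a union bound over at most $4^N$ sets, with probability $1-o(1)$ every such set contains at least $50N\tau^2$ chosen sets.

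By the girth of $\Gamma$, a cycle of length at most $4d$ in the incidence graph must use a chosen set. Write the cycle as $v_1,K_1,\dots,v_\ell,K_\ell$, where $2\le\ell\le2d$ and $K_\ell$ is a chosen set. There are $2N$ options for $v_1$. For $i<\ell$, the pair $(K_i,v_{i+1})$ contributes a factor of at most $d\big(\rho\binom{N-1}{d-1}+d\big)\le2d^2\tau^3$ to the expected number of cycles. The last block contributes at most $\rho\binom{N-2}{d-2}\le d^2\tau^3/N$. So the expected number of such cycles is at most $\sum_{\ell\le2d}(2d^2\tau^3)^\ell=e^{O(d^4)}=o(N)$. With probability $1-o(1)$ there are at most $N$ of them, and we delete one chosen set from each.
\end{proof}

Fix such an $\HH$, and note that two blocks share at most one point. Call two points, or two sets of points, {\em separated} if no block meets both of them.

\begin{lemma}\label{lem:sep}
The following holds.
\begin{itemize}
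\item[(i)] If $X,Y\subseteq V$ are disjoint and $|X|=|Y|=s\ge s_1$, then at least $\eta s^2$ pairs in $X\times Y$ are separated.
\item[(ii)] Let $v,u$ be separated points. Let $e_1,e_2\in\HH$ be distinct and contain $v$, and let $f_1,f_2\in\HH$ be distinct and contain $u$. If $e_1\cup e_2$ is disjoint from $f_1\cup f_2$, then some $e_i,f_j$ are separated.
\item[(iii)] If $e_1,\dots,e_{d+1},f_1,f_2\in\HH$ are pairwise disjoint, then some $e_i,f_j$ are separated.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By averaging over subsets, we may assume that $s=s_1$. Then $|X\cup Y|\le2d$, so $X\cup Y$ and the blocks induce a forest in the incidence graph. Put $n_K=|K\cap(X\cup Y)|$. In the following sums $K$ runs over the blocks with $n_K\ge2$. Counting the edges of the forest gives $\sum_K(n_K-1)\le2s$. Hence the number of non-separated pairs is at most
\[
\sum_K\frac{n_K^2}4\le\frac{d+2}4\sum_K(n_K-1)\le\frac{(d+2)s}2\le(1-\eta)s^2.
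\]

(ii) The incidence graph has at most one path of length at most $6$ from $v$ to $u$. Choose $e_i$ and $f_j$ so that $e_i$ is not the second vertex of such a path and $f_j$ is not its second-to-last vertex. Suppose that a block $K$ contains points $a\in e_i$ and $b\in f_j$. Then $K\ne e_i,f_j$. Consider the walk $v,e_i,a,K,b,f_j,u$. Delete $e_i,a$ from it if $a=v$, and delete $b,f_j$ if $b=u$. The result is a path. As $v,u$ are separated, at most one deletion took place. This contradicts the choice of $e_i$ and $f_j$.

(iii) Suppose not. Fix $i$, and for $j=1,2$ take a block $K_j$ containing points $a_j\in e_i$ and $b_j\in f_j$. Then one of the following is a path in the incidence graph:
\begin{align*}
&f_1,b_1,K_1,b_2,f_2&&\text{if }K_1=K_2,\\
&f_1,b_1,K_1,a_1,K_2,b_2,f_2&&\text{if }K_1\ne K_2\text{ and }a_1=a_2,\\
&f_1,b_1,K_1,a_1,e_i,a_2,K_2,b_2,f_2&&\text{otherwise}.
\end{align*}
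Its middle vertex is a point of $e_i$ or a block meeting $e_i$. There is at most one path of length at most $8$ from $f_1$ to $f_2$, so this middle vertex does not depend on $i$. But a point or a block meets at most $d$ pairwise disjoint sets.
\end{proof}

Condition (b) of Lemma~\ref{lem:reservoir} confines the sets assigned to the neighbors of a vertex to an independent set of $\Gamma$. To show that this does little harm, we need a random independent set which rarely misses a given set of $\Omega(d)$ points. Put $\theta=\frac{\ln d}{4d}$. Toss a coin for each point of $V_1$, placing it in $I$ with probability $\theta$, independently. Then add to $I$ every point of $V_2$ with no neighbor in $I\cap V_1$. Let $\varphi(q)$ be the maximum of $\Pr[I\cap R=\emptyset]$ over all $R\subseteq V$ with $|R|\ge q$, and let $\varphi(q)=0$ if $q>2N$.

\begin{lemma}\label{lem:I}
The following holds.
\begin{itemize}
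\item[(i)] $s^{1+\beta}\varphi(\eta s/3)\le d^{1-\beta}$ for every $s\ge d/2$.
\item[(ii)] Fix $\tau$ members of $\HH$. If they are pairwise disjoint, then $I$ contains at least $d+1$ of them with probability at least $1-N^{-10}$. If they all contain a point $v$, then the same holds conditionally on $v\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to bound $\Pr[I\cap R=\emptyset]$ for a set $R$ of $q=\lceil\eta s/6\rceil$ points on one side. Suppose first that $R\subseteq V_1$, and write $s=xd$. The probability is at most $e^{-\theta q}\le d^{-\eta x/24}$. For large $d$, the function $x^{1+\beta}d^{-\eta x/24}$ is decreasing for $x\ge\frac12$. Hence $s^{1+\beta}d^{-\eta x/24}\le d^{1+\beta-\eta/48}\le d^{1-\beta}$.

Now let $R\subseteq V_2$. Each of its points lies in $I$ with probability $p=(1-\theta)^d\ge d^{-1/3}$. If $q\le d^4$, then $R$ and its neighbors induce a forest in $\Gamma$. Writing $n_u=|N_\Gamma(u)\cap R|$, we get $\sum_{u:n_u\ge1}(n_u-1)\le q$. So at most $\sum_un_u(n_u-1)\le dq$ ordered pairs of distinct points of $R$ have a common neighbor. Such a pair has exactly one common neighbor, so the indicators that its two points lie in $I$ have covariance $p^2\theta/(1-\theta)\le2\theta p^2$. For all other pairs the indicators are independent. By Chebyshev's inequality,
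\[
\Pr[I\cap R=\emptyset]\le\frac{qp+2\theta p^2dq}{(qp)^2}\le\frac{2d^{1/3}}q.
\]
Multiplying by $s^{1+\beta}=O(q^{1+\beta})$ gives $O(d^{1/3+4\beta})$, which is less than $d^{1-\beta}$. If $q>d^4$, choose greedily at least $q/d^2$ points of $R$ with disjoint neighborhoods. This gives $\Pr[I\cap R=\emptyset]\le e^{-pq/d^2}\le e^{-q^{1/3}}\le s^{-1-\beta}$.

(ii) Keep at least $\tau/2$ of the sets, all on the same side, and in the second case remove $v$ from each. We obtain pairwise disjoint sets, which we call petals. Whether a petal is contained in $I$ depends only on the coins of its points (for $V_1$) or of their neighbors (for $V_2$). Each petal shares coins with fewer than $d^3$ others, so we can choose at least $\tau/(2d^3)$ petals of which no two share a coin. Each is contained in $I$ with probability at least $\min\{\theta^d,(1-\theta)^{d^2}\}\ge e^{-d^2}$, independently. Conditioning on $v\in I$ only fixes some coins, and does not decrease these probabilities. So the expected number of chosen petals inside $I$ is at least $\tau e^{-d^2}/(2d^3)\ge d^{11}$. As $\ln N=O(d^{10})$, the Chernoff bound completes the proof.
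\end{proof}

\noindent
We can now construct $G_0$ and bound its chromatic number.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:borsuk} to $V$ with $D=2\lceil\eta N\rceil$ and $r=N-\lceil\eta N\rceil$, obtaining $B$ and the sets $P(z)$. The vertices of $G_0$ are all triples $(z,e,I)$, where $z\in V(B)$, $e\in\HH$ is contained in $P(z)$, and $I$ is an independent set of $\Gamma$. Join $(z,e,I)$ to $(z',e',I')$ if
\[
zz'\in E(B),\qquad e\subseteq I',\qquad e'\subseteq I,\qquad\text{and $e,e'$ are separated.}
\]
Assign to $(z,e,I)$ the set $e$. The first coordinate is a homomorphism to $B$, so $G_0$ is $\{C_3,C_5\}$-free and satisfies (a) of Lemma~\ref{lem:reservoir}. The sets assigned to the neighbors of $(z,e,I)$ all lie in $I$, which gives (b). Separation gives (c). By \eqref{eq:N} we have $d/|V|\ge\frac1{(1+12\eta)k}$, so it remains to prove that $\chi(G_0)>k$.

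Suppose for contradiction that $G_0$ has a proper $k$-coloring. We will use it to color $B$ with fewer than $D$ colors. For a color $c$, let $E_c(z,I)$ be the family of all $e$ such that $(z,e,I)$ has color $c$. Call a point {\em $c$-heavy at $(z,I)$} if it lies in at least $\tau$ members of $E_c(z,I)$. From now on, $I$ is the random independent set of Lemma~\ref{lem:I}, and $I'$ is an independent copy of it. For $v\in P(z)$ put
\[
\Out_c(z,v)=\big\{u\in V:\ \Pr[\,v\text{ is $c$-heavy at }(z,I)\text{ and }u\in I\,]\le N^{-4}\big\}.
\]
By a union bound over the points of this set,
\begin{equation}\label{eq:heavy}
\Pr[\,v\text{ is $c$-heavy at }(z,I)\,]\le\varphi(|\Out_c(z,v)|)+2N^{-3}.
\end{equation}

Define $s_{j+1}=\lfloor s_j^{1+\beta}\rfloor$ for $j\ge1$, and let $T$ be minimal with $s_{T+1}>2N$. Then $T=O(\log\log N)=O(\log d)$. A {\em label} is a pair $(c,j)$, where $c$ is a color and $0\le j\le T$. For $z\in V(B)$, we say that
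\begin{itemize}
\item $(c,0)$ is {\em valid at $z$} if, with probability at least $N^{-2}$, the family $E_c(z,I)$ has $\tau$ pairwise disjoint members;
\item $(c,j)$ with $j\ge1$ is {\em valid at $z$} if at least $s_j$ points $v\in P(z)$ satisfy $|\Out_c(z,v)|\le\eta s_j/3$.
\end{itemize}

\begin{claim}\label{claim:proper}
If $zz'\in E(B)$, then no label is valid at both $z$ and $z'$.
\end{claim}

\begin{proof}
Suppose that $(c,j)$ is valid at both. We will find an outcome $(I,I')$ and separated sets $e\in E_c(z,I)$, $e'\in E_c(z',I')$ with $e\subseteq I'$ and $e'\subseteq I$. Then $(z,e,I)$ and $(z',e',I')$ are adjacent and have the same color, a contradiction. Recall that $P(z)$ and $P(z')$ are disjoint.

Suppose first that $j=0$. With probability at least $N^{-4}$, both $E_c(z,I)$ and $E_c(z',I')$ have $\tau$ pairwise disjoint members. Condition on $I$ and apply Lemma~\ref{lem:I}(ii) to $I'$. We see that the probability that $E_c(z,I)$ has $\tau$ disjoint members, but does not have $d+1$ disjoint members inside $I'$, is at most $N^{-10}$. The same holds with the roles of the two sides exchanged. As $N^{-4}>2N^{-10}$, there is an outcome in which $I'$ contains $d+1$ disjoint members of $E_c(z,I)$ and $I$ contains two disjoint members of $E_c(z',I')$. Lemma~\ref{lem:sep}(iii) now gives $e,e'$.

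Suppose now that $j\ge1$. Let $X\subseteq P(z)$ and $Y\subseteq P(z')$ be sets of size $s_j$ which witness the validity of $(c,j)$. By Lemma~\ref{lem:sep}(i), at least $\eta s_j^2$ pairs $(v,u)\in X\times Y$ are separated. At most $2\eta s_j^2/3$ pairs satisfy $u\in\Out_c(z,v)$ or $v\in\Out_c(z',u)$. So we can fix a separated pair $(v,u)$ satisfying neither. As $I,I'$ are independent, with probability more than $N^{-8}$ we have that
\[
v\text{ is $c$-heavy at }(z,I),\quad u\in I,\quad u\text{ is $c$-heavy at }(z',I'),\quad v\in I'.
\]
Again condition on $I$ and apply Lemma~\ref{lem:I}(ii) to $I'$. The probability that $v$ is $c$-heavy at $(z,I)$ and lies in $I'$, but $I'$ contains fewer than two members of $E_c(z,I)$ through $v$, is at most $N^{-10}$. The symmetric statement holds for $u$. As $N^{-8}>2N^{-10}$, there is an outcome in which $I'$ contains two members of $E_c(z,I)$ through $v$, and $I$ contains two members of $E_c(z',I')$ through $u$. Lemma~\ref{lem:sep}(ii) now gives $e,e'$.
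\end{proof}

\begin{claim}\label{claim:exists}
Every $z\in V(B)$ has a valid label.
\end{claim}

\begin{proof}
Suppose that $z$ has none. Fix a color $c$, and list the points of $P(z)$ as $v_1,v_2,\dots$ in non-decreasing order of $|\Out_c(z,v)|$. Since $(c,j)$ is not valid, we have $|\Out_c(z,v_i)|>\eta s_j/3$ whenever $i\ge s_j$. By \eqref{eq:heavy} and Lemma~\ref{lem:I}(i), the expected number of $c$-heavy points at $(z,I)$ is at most
\[
s_1+\sum_{j=1}^Ts_{j+1}\varphi(\eta s_j/3)+4N^{-2}\le s_1+Td^{1-\beta}+1=\big(\tfrac12+\eta+o(1)\big)d.
\]
Since no label $(c,0)$ is valid, with probability at least $1-kN^{-2}=1-o(1)$ none of the families $E_c(z,I)$ has $\tau$ pairwise disjoint members. So we can fix an $I$ with this property for which at most $(\frac12+2\eta)kd$ points are heavy for some color.

Let $U$ be the set of points of $P(z)$ which are not heavy for any color. By \eqref{eq:N},
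\[
|U|\ge N-\lceil\eta N\rceil-(\tfrac12+2\eta)kd\ge3\eta kd-\eta N-1\ge\eta N.
\]
Consider the members of $E_c(z,I)$ inside $U$. A maximal disjoint subfamily covers fewer than $d\tau$ points. Every member meets one of these points, and each of these points lies in fewer than $\tau$ members. So there are at most $d\tau^2$ members. Summing over $c$, we find that $U$ contains at most $kd\tau^2\le2N\tau^2$ members of $\HH$. This contradicts Lemma~\ref{lem:H}(ii).
\end{proof}

By Claims~\ref{claim:proper} and~\ref{claim:exists}, giving each vertex of $B$ a valid label is a proper coloring. The number of labels is $k(T+1)=O(N\log d/d)<D$, contradicting $\chi(B)>D$. Hence $\chi(G_0)>k$. As $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{The homomorphism threshold: Proof of Theorems~\ref{thm:allk} and~\ref{thm:hom}}\label{sec:hom}

For $k\ge2$, let $Q_k$ be the graph whose vertices are the vectors $z\in\mathbb Z^k$ with $\|z\|_\infty=2$, where $z,z'$ are adjacent if $\|z+z'\|_\infty\le1$. Both theorems follow from the next lemma, combined with properties of $Q_k$.

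\begin{lemma}\label{lem:Q}
Let $F$ be a graph such that $Q_k\not\to F$, and let $\gamma<\frac1{2k}$. Then there are arbitrarily large $\{C_3,C_5\}$-free graphs $G$ with minimum degree at least $\gamma|V(G)|$ such that $G\not\to F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:NZ}, there is a graph $G_0$ of girth larger than $5$ with a homomorphism $x\mapsto z(x)$ to $Q_k$, such that $G_0\not\to F$. Let $\Gamma$ be the perfect matching on $[k]\times\{\pm1\}$ which joins $(i,1)$ to $(i,-1)$. For each $x$ choose $(i,\sigma)$ with $z(x)_i=2\sigma$, and put $e(x)=\{(i,\sigma)\}$.

We check the conditions of Lemma~\ref{lem:reservoir} with $d=1$. The ends of a walk of length $3$ satisfy $\|z(x)+z(y)\|_\infty\le3$, which gives (a). The ends of a walk of length $2$ satisfy $\|z(x)-z(y)\|_\infty\le2$, which gives (b). All sets in (c) are singletons, so (c) follows from (a) applied to the walk $x,y,x,y$.
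\end{proof}

\begin{lemma}\label{lem:chiQ}
$\chi(Q_k)>k$.
\end{lemma}

\begin{proof}
Color $Q_k$ with $k$ colors. For each color, consider the closed set of points on the boundary of $[-2,2]^k$ which are within $\ell_\infty$-distance $\frac12$ of a vertex of this color. These $k$ sets cover the boundary. By the Lyusternik--Shnirelman theorem, one of them contains two antipodal points. The two corresponding vertices are adjacent and have the same color.
\end{proof}

Theorem~\ref{thm:allk} follows from Lemmas~\ref{lem:Q} and~\ref{lem:chiQ} with $F=K_k$. For Theorem~\ref{thm:hom} we need to exclude all $C_5$-free targets. The following lemma shows that such graphs behave like $K_4$ along short closed walks.

\begin{lemma}\label{lem:labels}
If $F$ is $C_5$-free, then there is $\lambda:E(F)\to\mathbb Z_2^2\setminus\{0\}$ whose sum along every closed walk of length $4$ or $5$ is zero.
\end{lemma}

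\begin{proof}
Partition the triangles of $F$ into classes, by the equivalence relation generated by sharing an edge. We claim that the union of each class is $4$-colorable. Suppose that a class contains two triangles $abx,aby$. If $axw$ is a triangle with $w\ne b,y$, then $a,w,x,b,y$ is a pentagon. By symmetry, it follows that either all triangles of the class contain $ab$, or the class contains the triangles of a $K_4$. In the latter case it contains nothing else, since a triangle on an edge of the $K_4$ with its third vertex outside gives a pentagon. This proves the claim.

For each class fix a proper coloring $\kappa$ of its union by $\mathbb Z_2^2$, and put $\lambda(uv)=\kappa(u)+\kappa(v)$ on its edges. Put $\lambda=(1,0)$ on the edges which lie in no triangle. Then $\lambda$ sums to zero on every triangle. If some edge of a $4$-cycle lies in a triangle, then the third vertex of this triangle is on the cycle, as $F$ is $C_5$-free. The cycle then has a chord and is the sum of two triangles. Otherwise $\lambda$ is constant on the $4$-cycle. In both cases the sum is zero. Any other closed walk of length $4$ uses each edge an even number of times. Finally, a closed walk of length $5$ in $F$ consists of a triangle and an edge traversed twice.
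\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Lemma~\ref{lem:Q}, it suffices to show that $Q_4\not\to F$ for every $C_5$-free graph $F$. Suppose otherwise. Pulling back the function of Lemma~\ref{lem:labels}, we get $\lambda:E(Q_4)\to\mathbb Z_2^2\setminus\{0\}$ which sums to zero along all closed walks of length $4$ or $5$.

Call vertices $w,w'$ of $Q_4$ {\em close} if $\|w-w'\|_\infty\le1$, that is, if $w$ is adjacent to $-w'$. For close $w,w'$ put $\mu(w,w')=\lambda(w,-w')+\lambda(-w',w')$. If $y$ is close to both $w$ and $w'$, then the closed walk $w,-w',w',-y$ shows that $\mu(w,w')=\lambda(w,-y)+\lambda(w',-y)$. Hence $\mu$ is symmetric, and it sums to zero around every cyclic sequence of pairwise close vertices.

In particular, $\mu$ sums to zero around each unit square of the grid on the boundary of $[-2,2]^4$. This boundary is simply connected, so there is $f:V(Q_4)\to\mathbb Z_2^2$ with $\mu(w,w')=f(w)+f(w')$ for every grid edge $ww'$. The same identity then holds for all close $w,w'$. Indeed, move from $w$ to $w'$ one coordinate at a time, first changing the coordinates whose absolute value increases. This is a grid path on the boundary, and its vertices are pairwise close.

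Put $g(w)=\lambda(w,-w)+f(w)+f(-w)$, so that $g(w)=g(-w)$. If $zz'$ is an edge of $Q_4$, then $z$ is close to $-z'$, and
\[
\lambda(z,z')=\mu(z,-z')+\lambda(z',-z')=f(z)+f(z')+g(z').
\]
By symmetry, $g(z)=g(z')$. So $g$ takes equal values on close vertices, and hence is constant. Now $Q_4$ has the closed walk
\[
(2,0,-2,0),\ (-2,-1,1,0),\ (1,2,0,0),\ (0,-2,-1,0),\ (-1,1,2,0)
\]
of length $5$. Summing $\lambda$ along it gives $g=0$. Thus $f(z)+f(z')=\lambda(z,z')\ne0$ for every edge $zz'$. So $f$ is a proper $4$-coloring of $Q_4$, contradicting Lemma~\ref{lem:chiQ}.
\end{proof}

\section{Concluding remarks and open questions}

The sampling argument of \cite{GJS} turns Theorem~\ref{thm:main} into a removal statement. Fix $\gamma>\frac1{k+1}$, and let $G$ be a large $n$-vertex graph with minimum degree at least $\gamma n$, from which $\varepsilon n^2$ edges must be deleted to make it $k$-colorable. With probability at least $\frac12$, a random set of $q=\mathrm{poly}_{k,\gamma}(1/\varepsilon)$ vertices spans a graph which is not $k$-colorable \cite{GGR} and which almost inherits the minimum degree ratio. Such a sample contains a pentagon, so $G$ has at least $\frac12(n/q)^5$ pentagons. Blow-ups of our examples show that for some $\gamma=(1-o(1))/k$ there may be no pentagon at all.

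Theorem~\ref{thm:main} does not give the exact value of $\dchi(C_5,k)$ for any fixed $k$, and the error term in our proof tends to zero very slowly. Is $1/\dchi(C_5,k)=k+O(1)$? The case $k=4$ is of particular interest, since
\[
\tfrac18\le\dhom(C_5)\le\dchi(C_5,4)\le\tfrac15.
\]
We do not know the value of $\dhom(C_5)$, nor whether it equals $\dchi(C_5,4)$.

Finally, it would be interesting to find the order of $\dchi(C_{2\ell+1},k)$ for fixed $\ell\ge3$ and $k\to\infty$. Here a forbidden cycle can pass through two different parts of the reservoir while using several edges of $G_0$, so the conditions of Lemma~\ref{lem:reservoir} no longer suffice.

\end{document}
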